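\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[in]{fullpage}

\def\calP{\mathcal{P}}
\def\Ed{\mathsf{E}\mathrm{d}}
\def\val{\mathrm{val}}
\def\lopt{\lambda_{opt}}

\begin{document}

\title{Optimal Algorithms for Covering Uncertain Points in a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study two location problems for $n$ weighted uncertain points on a tree $T$,
given by discrete distributions with $M$ locations in total. The center-coverage
problem asks for the fewest centers such that every uncertain point is within a
given expected distance of some center. Wang and Zhang solved it in
$O(|T|+M\log^2M)$ time. We solve it deterministically in $O(|T|+M\log(k+1))$
time, where $k$ is the optimal number of centers, and we prove a matching lower
bound for algebraic computation trees. For the $k$-center problem, the previous
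bound was $O(|T|+n^2\log n\log M+M\log^2M\log n)$. We give a Las Vegas algorithm
with expected time $O(|T|+M\log M)$, which is optimal in terms of the input size,
and a deterministic algorithm with time $O(|T|+M\log^2M\log(k+1))$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Facilities often have to be placed before the positions of their clients are
known. A common model gives each client a distribution over finitely many
positions and measures service by expected distance. We determine the complexity
of two basic problems in this model when the network is a tree.

The edges of the tree $T$ are segments of positive length, and $|T|$ denotes the
number of vertices. For points $x,y$ of $T$, which may lie inside edges,
$\pi(x,y)$ is the path between them and $d(x,y)$ is its length. We are given
uncertain points $\calP=\{P_1,\ldots,P_n\}$. The point $P_i$ has a weight
$w_i\ge0$ and appears at the location $p_{ij}\in T$ with probability $f_{ij}$,
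for $1\le j\le m_i$. Put $M=\sum_i m_i$ and
$$\Ed(x,P_i)=w_i\sum_{j=1}^{m_i}f_{ij}\,d(x,p_{ij}).$$
A center $x\in T$ {\em covers} $P_i$ under $\lambda$ if $\Ed(x,P_i)\le\lambda$.
In the {\em center-coverage problem}, $\lambda$ is given and we minimize the
number of centers that cover $\calP$. In the {\em $k$-center problem}, the number
$k\ge1$ of centers is given and we minimize $\lambda$.

Wang and Zhang~\cite{WZcover} solved these problems in $O(|T|+M\log^2M)$ and
$O(|T|+n^2\log n\log M+M\log^2M\log n)$ time, respectively. We know of no later
improvement for general $k$; the second bound is still the one quoted
in~\cite{XZtwo,XZgraph}. Our results are the following.
\begin{enumerate}
\item The center-coverage problem is solvable deterministically in
$O(|T|+M\log(k+1))$ time, where $k$ is the size of an optimal solution
(Theorem~\ref{thm:cover}).
\item The $k$-center problem is solvable exactly in $O(|T|+M\log M)$ expected
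time (Theorem~\ref{thm:center}), and deterministically in
$O(|T|+M\log^2M\log(k+1))$ time (Theorem~\ref{thm:det}).
\item Both problems need $\Omega(M\log k)$ time in the algebraic computation tree
model, even with zero-error randomization, unit weights, and at most three
locations per point (Theorem~\ref{thm:lower}).
\end{enumerate}
Thus the first algorithm is optimal in both $M$ and $k$. The randomized
$k$-center algorithm is optimal whenever $k\ge M^{\varepsilon}$ for a fixed
$\varepsilon>0$. We do not know whether its bound can be attained
deterministically, or whether its factor $\log M$ can be replaced by $\log(k+1)$.

\subsection{Related Work}

When every point has a single location, coverage takes linear time~\cite{KH}, and
the $k$-center problem takes $O(n\log n)$ time~\cite{WZtree}, or linear time
without weights~\cite{Fred}. So uncertainty makes coverage provably harder, while
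our $k$-center bound matches that of~\cite{WZtree} in expectation.

For uncertain points with equally many locations each, several special cases had
faster algorithms than those of~\cite{WZcover}. On a path, the $k$-center problem
was solved in $O(M\log M+n\log k\log n)$ time~\cite{WZline}. On a tree, one
center can be found in linear time~\cite{WZone}. For $k=2$, Xu and
Zhang~\cite{XZtwo} gave a linear-time decision procedure and a deterministic
$O(|T|+M\log M)$ time algorithm. They later treated general graphs~\cite{XZgraph}.

The points that cover $P_i$ form a subtree, so coverage amounts to piercing
subtrees. The greedy rule for this is classical. It is Gavril's algorithm for
chordal graphs~\cite{Gavril}, and it underlies~\cite{KH,WZcover}; see
also Kolen~\cite{Kolen} for the corresponding duality for round-trip distances.
The difficulty lies in running the rule quickly.

\subsection{Our Techniques}

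Wang and Zhang~\cite{WZcover} let each new center report the points that it
covers, which requires convex hulls under deletions. We keep their observation
that expected distance is locally linear in two parameters, but reverse the
queries: each uncertain point asks whether it is already covered. This gives
$O(M)$ lower envelope queries on paths of a tree with only $O(k)$ nodes. All
queries are known in advance, and no envelope changes after it is built.

For the $k$-center problem we follow the plan of~\cite{Fred,WZtree}: early
feasibility tests simplify the instance so that later tests are cheaper. Here the
cost of a test drops from $O(M\log\log M)$ to $O(M)$. We then need to finish with
$O(\log M)$ tests. Light subfamilies are handled by $O(\log M)$ random recursive
calls, in the spirit of Chan~\cite{ChanOpt}. The rest of the instance lies along
$O(\log^2M)$ paths. There, sampling in the style of Clarkson and Shor~\cite{CS}
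leaves only $O(\log^2M)$ uncertain points whose behavior is still undecided.

After the preliminaries in Section~\ref{sec:pre}, Section~\ref{sec:scheme} gives
the coverage algorithm and Section~\ref{sec:ds} supplies the data structures.
Section~\ref{sec:center} treats the $k$-center problem, and
Section~\ref{sec:lower} proves the lower bound.

\section{Preliminaries}
\label{sec:pre}

We use the real RAM, and logarithms are to base $2$. As in~\cite{WZcover}, the
locations on each edge are given in order, so we can turn them into vertices in
linear time. (Otherwise sorting adds $O(M\log M)$, which affects only the
dependence on $k$ in Theorem~\ref{thm:cover}.) A vertex may hold any number of
locations. Points of weight zero are dropped. The {\em mass} of a set $J$ of
indices is $\sum_{i\in J}m_i$.

It is convenient to allow an addend $a_i\ge0$, initially zero, and to write
$$\Ed(x,P_i)=w_i\,g_i(x),\qquad g_i(x)=a_i+\sum_j f_{ij}\,d(x,p_{ij}).$$
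The function $g_i$ is $1$-Lipschitz and convex along every path. To {\em project}
$P_i$ to a subtree, we move each location to the nearest vertex of the subtree
and add the expected displacement to $a_i$. This preserves $g_i$ on the subtree,
and takes linear time for all of $\calP$.

Centers are never needed outside the subtree spanned by the locations. We keep
only that subtree, suppress its degree-two vertices that hold no location, and
attach a new root $r$ by an edge. This {\em normalization} takes $O(|T|+M)$ time
and changes neither optimum. Henceforth $|T|=O(M)$, and $r$ has one child and
holds no location.

The {\em depth} of a point is $h(x)=d(r,x)$. The {\em ancestors} of $x$ are the
points of $\pi(x,r)$, and those other than $x$ are {\em above} $x$. Descendants
and ``below'' are defined accordingly. A path is {\em vertical} if one end is an
ancestor of the other. We may specify a point by its depth and a descendant
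vertex. After linear preprocessing, lowest common ancestors~\cite{BF}, and hence
distances, take constant time.

Let $K_i$ be the union of the paths from the locations of $P_i$ to $r$. If $y$ is
the lowest ancestor of a point $c$ that lies in $K_i$, then
\begin{equation}\label{eq:off}
g_i(c)=g_i(y)+d(y,c).
\end{equation}
Cutting $K_i$ at the locations of $P_i$ and at its branching vertices gives
$O(m_i)$ closed vertical paths, the {\em pieces} of $P_i$. On a piece $\sigma$,
\begin{equation}\label{eq:on}
g_i(x)=\alpha_\sigma+s_\sigma h(x),
\end{equation}
where $s_\sigma$ is $1$ minus twice the probability that $P_i$ is at a descendant
of the lower end of $\sigma$. By \eqref{eq:off} and \eqref{eq:on}, $g_i$ is
minimized at an end of a piece. This end is not $r$, since the highest piece has
$s_\sigma=-1$. We fix such a vertex $p_i^*$, the {\em median} of $P_i$.

\begin{lemma}\label{lem:pieces}
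All pieces, their coefficients, and all medians can be found in $O(M)$ time.
\end{lemma}
\begin{proof}
One traversal of $T$ lists the locations of every $P_i$ in preorder. Each
branching vertex of $K_i$ is the lowest common ancestor of two consecutive
locations, so a scan with a stack builds the tree of pieces in $O(m_i)$ time. A
bottom-up pass over it gives the slopes. A top-down pass, starting from
$g_i(r)=a_i+\sum_jf_{ij}h(p_{ij})$, gives the values at the ends of the pieces.
\qed
\end{proof}

We recompute these data after any projection. The {\em region} of $P_i$ is the
subtree $S_i=\{x:\Ed(x,P_i)\le\lambda\}$. If a region is empty there is no cover,
so assume that none is. The {\em top} $q_i$ is the highest point of $S_i$. It
lies on $\pi(p_i^*,r)\subseteq K_i$, and its depth is found in $O(m_i)$ time by
walking up the pieces. If two regions meet, then one top is an ancestor of the
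other, and the lower top lies in both regions.

Write $j\prec i$ if $q_i$ is above $q_j$, or if $q_i=q_j$ and $j<i$. The greedy
rule is the following recursive definition: $i$ is {\em chosen} if there is no
chosen $j\prec i$ with $q_j\in S_i$.

\begin{lemma}\label{lem:greedy}
The tops of the chosen indices form a minimum cover.
\end{lemma}
\begin{proof}
By definition they meet every region. If two chosen regions met, their indices
would be comparable, say $j\prec i$, and $q_j$ would lie in $S_i$. Hence the
chosen regions are disjoint, and each needs its own center. \qed
\end{proof}

Call an index set $Z$ {\em closed} if $j\prec i\in Z$ implies $j\in Z$. We will
often apply the rule in two stages. First we apply it to a closed set $Z$. Then
we apply it to the subfamily of those indices outside $Z$ whose regions contain
none of the resulting centers. By the definition, this chooses the same indices.

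\section{The Algorithmic Scheme}
\label{sec:scheme}

In this section $\lambda$ is fixed, and $k$ is the number of chosen indices. The
algorithm does not need to know $k$.

\subsection{The Trimmed Tree}

\begin{lemma}\label{lem:trim}
In $O(M)$ time we can find a subtree that contains the root edge and all tops,
and has at most $k$ leaves (not counting $r$).
\end{lemma}
\begin{proof}
Keep the root edge. Keep the edge from a vertex $v$ to its parent $u$ if
$h(q_i)>h(u)$ for some $i$ whose median is a descendant of $v$. A bottom-up
computation of maxima finds these edges, and they form a subtree containing all
tops. Suppose it has more than one leaf. For each leaf $v$, the region $S_i$ that
caused us to keep $\pi(v,u)$ lies in the component of $T\setminus\{u\}$
containing $v$. These components are disjoint, so there are at most $k$ of them.
\qed
\end{proof}

We project $\calP$ to this subtree and call it $T$ again. The tops and the
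relations $q_j\in S_i$ are unchanged, and hence so are the chosen indices.

\subsection{Links and Path Queries}
\label{sec:links}

Call a vertex a {\em junction} if it has no child or at least two children. The
{\em link} $e$ of a junction $v_e$ is the vertical path from $v_e$ up to, but
excluding, the next junction. The highest link extends to $r$ and includes it.
The links partition $T$ and form a rooted {\em link tree}. If $T$ has $L$ leaves,
there are fewer than $2L$ links.

Let $C$ be a finite set of centers. Let $D(x)$ be the distance from $x$ to its
nearest descendant in $C$. If there is none, set $D(x)=1+\max_i\lambda/w_i$,
which acts as infinity. For a link $e$, let $x_e$ be the highest center on $e$,
or $v_e$ if $e$ contains no center. For a piece $\sigma$ of $P_i$ that meets $e$,
let $y$ be the point of $\sigma$ nearest to $x_e$, and define
$$\val(\sigma,e)=g_i(y)+d(y,x_e)+D(x_e).$$
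Here $y\in e$, and $h(y)$ is $h(x_e)$ clamped to the depth interval of $\sigma$.
So $\val(\sigma,e)$ takes constant time once $x_e$ and $D(x_e)$ are known.

\begin{lemma}\label{lem:link}
Suppose no point of $C$ is above $q_i$. Then $S_i$ meets $C$ if and only if
$\val(\sigma,e)\le\lambda/w_i$ for some piece $\sigma$ of $P_i$ and some link $e$
that meets $\sigma$. It suffices to consider the link of $q_i$ and its descendants.
\end{lemma}
\begin{proof}
If the inequality holds, the center realizing $D(x_e)$ lies in $S_i$, because
$g_i$ is $1$-Lipschitz.

Conversely, take $c\in S_i\cap C$ of least depth. No center is above $c$, since
$\pi(c,q_i)\subseteq S_i$ and none is above $q_i$. Let $y$ be the lowest ancestor
of $c$ in $K_i$; it is a descendant of $q_i$. Let $\sigma$ and $e$ be a piece and
the link containing $y$. If $c\in e$, then $x_e=c$. Otherwise $c$ is below $v_e$,
so $e$ contains no center and $x_e=v_e$. In both cases $x_e\in\pi(y,c)$. Hence
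$y$ is the point of $\sigma$ nearest to $x_e$, and \eqref{eq:off} gives
$\val(\sigma,e)\le g_i(y)+d(y,c)=g_i(c)\le\lambda/w_i$. \qed
\end{proof}

The links that meet $\sigma$ form a vertical path in the link tree. Each of them,
except possibly the first and the last, lies inside $\sigma$. For these
{\em inner} links,
\begin{equation}\label{eq:line}
\val(\sigma,e)=\alpha_\sigma+\phi_e(s_\sigma),\qquad\text{where}\quad
\phi_e(s)=h(x_e)\,s+D(x_e).
\end{equation}
The line $\phi_e$ does not depend on $i$, which suggests the following problem.
Each node $y$ of a rooted tree $Y$ has a linear function $\phi_y$ whose slope
exceeds the slope at its parent. A {\em path query} consists of a vertical path
and a number $s$, and asks for a node of the path minimizing $\phi_y(s)$. We
prove the next lemma in Section~\ref{sec:online}.

\begin{lemma}\label{lem:online}
Suppose a tree $Y$ with $L$ nodes and $Q$ path queries are given in advance, and
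the functions are revealed one at a time, children before parents. We can answer
each query as soon as all functions on its path are known, in
$O((L+Q)\log(L+1))$ total time.
\end{lemma}

\subsection{The Algorithm}

The remaining ingredient is the greedy rule along one path. It does not require
sorting the tops.

\begin{lemma}\label{lem:scan}
Let $H$ be a vertical path that is a union of links, and let $J$ be a subfamily
with all tops on $H$. The chosen indices of $J$ can be found, in order along $H$,
in time linear in the mass of $J$ plus the number of vertices of $H$.
\end{lemma}
\begin{proof}
Let the {\em anchor} of $i$ be the lowest common ancestor of $p_i^*$ and the
lowest vertex of $H$. It is a vertex of $H\cap S_i$. Bucket the indices by anchor
and scan them from the bottom up. We maintain a set of pending indices and its
$\prec$-least member $j$. To scan $i$, do the following.
\begin{enumerate}
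\item If the pending set is nonempty and the anchor of $i$ is above $q_j$, choose
$j$, place a center at $q_j$, and empty the pending set.
\item Make $i$ pending unless the last center placed lies in $S_i$. This is
checked directly in $O(m_i)$ time.
\end{enumerate}
At the end, choose $j$ if the pending set is nonempty.

No pending anchor is ever above $q_j$, so all pending regions contain $q_j$. When
$j$ is chosen, all unscanned indices have their anchors, and thus their tops,
above $q_j$. In step 2 all centers placed so far are below the anchor of $i$, so
$S_i$ contains one of them only if it contains the last one. Therefore each index
we choose is the $\prec$-least one not yet covered, as the greedy rule requires.
One more walk along $H$ finds the edges containing the centers. \qed
\end{proof}

The algorithm first finds the link $e(i)$ containing each $q_i$. For each piece
of $P_i$, it takes the links that meet the piece and are descendants of $e(i)$,
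including $e(i)$ itself. If there are any, they form a vertical path. We record
its two end links, and the links between them define one path query.

We then process the links in postorder, with $C$ the set of centers placed so
far. On reaching $e$, there is no center on or above $e$. We set $x_e=v_e$ and
obtain $D(v_e)$ from the children of $e$. For each $i$ with $e(i)=e$, we use
Lemma~\ref{lem:link} to decide whether $S_i$ meets $C$. The end links are
evaluated directly. The path queries involve only proper descendants of $e$, so
they have been answered. We apply Lemma~\ref{lem:scan} with $H=e$ to the indices
that are still uncovered. Finally, we update $x_e$ and $D(x_e)$, which will not
change again, and reveal $\phi_e$.

\subsection{The Time Complexity}

\begin{theorem}\label{thm:cover}
The center-coverage problem can be solved deterministically in
$O(|T|+M\log(k+1))$ time, where $k$ is the minimum number of centers.
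\end{theorem}
\begin{proof}
The algorithm finds the chosen indices, so it is correct by
Lemma~\ref{lem:greedy}. The link tree has fewer than $2k$ nodes. We store for
each link its ancestors at distances $1,2,4,\ldots$ in that tree. Then $e(i)$ is
found by a binary search on depth, starting from the link of $p_i^*$, and each
query path is found similarly, in $O(\log(k+1))$ time. There are $O(M)$ queries
and $k\le M$, so Lemma~\ref{lem:online} takes $O(M\log(k+1))$ time. All other
steps take linear time. \qed
\end{proof}

\section{The Data Structures for Path Queries}
\label{sec:ds}

We first prove Lemma~\ref{lem:online}. We then give a structure for the
$k$-center algorithm, which asks the same queries many times with different
functions.

\subsection{Functions Revealed from the Bottom Up}
\label{sec:online}

Let $z(y)$ be the number of descendants of $y$, including $y$. Partition $Y$ into
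heavy paths by joining each internal node to a child of largest $z$-value. A
{\em canonical path} consists of the nodes of one heavy path whose $z$-values lie
in a dyadic interval $[t2^a,(t+1)2^a)$, where $0\le a\le1+\log L$. The nonempty
canonical paths have total length $O(L\log(L+1))$. For each node and each $a$, we
tabulate the canonical path containing the node.

We claim that every vertical path splits into $O(\log(L+1))$ canonical paths. The
argument is the telescoping of Sleator and Tarjan~\cite{ST}. The portions on the
first and last heavy paths satisfy the bound, since each corresponds to an
interval of $z$-values. Any other portion runs from a node $y$, entered from a
child $y''$ off the heavy path, to the highest node $y'$ of the heavy path. Let
$a=\lfloor\log z(y'')\rfloor$ and $b=\lfloor\log z(y')\rfloor$, and let $t$ be
$z(y)$ rounded down to a multiple of $2^a$. The nodes below $y$ on the heavy path
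have $z$-value less than $z(y)-2^a$. So the portion corresponds to
$[t,2^{b+1})$, which is a union of at most $b-a+1$ dyadic intervals. The
differences $b-a$ telescope, because $y'$ is the node $y''$ of the next portion.
There are $O(\log(L+1))$ portions, and the claim follows. Walking upward, the
table yields the decomposition in constant time per dyadic interval.

To avoid sorting all queries together, we group them as in Chan's convex hull
algorithm~\cite{ChanHull}. Form $\lceil Q/L\rceil$ groups of at most $L$ queries,
and sort each group by $s$. In this order, append each query to the lists of its
canonical paths. Every list then consists of at most $\lceil Q/L\rceil$ sorted
runs.

When the highest function of a canonical path with $t$ nodes is revealed, we
build the lower envelope of its lines. This takes $O(t)$ time, as the slopes are
sorted. We merge its breakpoints with each run, and every query keeps the best
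node it has seen. The total time is
$O((1+\lceil Q/L\rceil)L\log(L+1)+Q\log(L+1))$, as Lemma~\ref{lem:online} claims.

\subsection{Presorted Queries}

Now each $\phi_y$ may be a lower envelope of $O(M)$ lines, given as a sorted
array. We require that all slopes at a node exceed all slopes at its parent.

\begin{lemma}\label{lem:batch}
Fix a tree $Y$ with $L=O(M)$ nodes and $O(M)$ path queries. After $O(M\log M)$
preprocessing, the following takes $O(Q+L\log^3M)$ time. Given the functions, and
any $Q$ of the queries sorted by $s$, find for each of these queries two nodes of
its path, one of which is an answer.
\end{lemma}
\begin{proof}
In the preprocessing, decompose $Y$ by recursively removing centroids. Assign
each query to the first removed node $c$ on its path, and split the path into a
lower and an upper half, both ending at $c$. We answer the two halves separately.

Let $Y_c$ consist of the descendants of $c$ in the component from which $c$ was
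removed. It contains the lower halves assigned to $c$, and
$\sum_c|Y_c|=O(L\log M)$. For $y\in Y_c\setminus\{c\}$, let $\psi_y$ be the
minimum of the functions on the path from the parent of $y$ to $c$. All slopes of
$\phi_y-\psi_y$ are positive, so it has a unique zero $\beta_y$, and
$\phi_y(s)\le\psi_y(s)$ exactly when $s\le\beta_y$. Put $\beta_c=\infty$. The
answer for a lower half is then its lowest node $y$ with $\beta_y\ge s$.

We compute the $\beta_y$ by depth-first search. On reaching $y$, we hold $\psi_y$
as an array of intervals of the $s$-axis, from right to left. Each entry stores
the right end of its interval and a node whose function equals $\psi_y$ there. A
binary search finds the interval containing $\beta_y$, and binary searches over
the breakpoints of the two functions concerned find $\beta_y$. An evaluation
costs $O(\log M)$, so this takes $O(\log^2M)$ time. The new function is minimal
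on $(-\infty,\beta_y]$. Adding it therefore changes one entry and the length of
the array, and we undo both changes on leaving $y$.

Sort the $\beta_y$ and sweep the queries by increasing $s$. When $s$ exceeds
$\beta_y$, contract the edge from $y$ to its parent. Each node stores the name of
its contracted class, and each class stores its highest node. A query is answered
in constant time by the highest node in the class of its lower end. Renaming the
smaller class in each contraction costs $O(|Y_c|\log M)$ in total.

For the upper halves, take the path of ancestors of $c$ in its component, root it
at $c$, replace $s$ by $-s$, and proceed in the same way. \qed
\end{proof}

\section{The $k$-Center Problem}
\label{sec:center}

Now $k$ is given, and regions, tops, and chosen indices depend on $\lambda$. As
$\lambda$ increases, regions grow and tops move up continuously. Let $N(\lambda)$
be the minimum number of centers. To {\em test} $\lambda$ is to decide whether it
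is {\em feasible}, that is, whether $N(\lambda)\le k$. We seek the least feasible
value $\lopt$; Theorem~\ref{thm:cover} then gives the centers. We assume that $M$
exceeds a suitable constant, since otherwise brute force suffices.

\subsection{Narrowing the Range}
\label{sec:range}

Start with $\lambda_1=\max_i\Ed(p_i^*,P_i)$ and $\lambda_2=\max_i\Ed(r,P_i)$. If
$\lambda_1$ is feasible, it is the answer. Otherwise we maintain
$\lambda_1<\lopt\le\lambda_2$, and call the open interval $(\lambda_1,\lambda_2)$
the {\em range}. Only values in the range are tested, and a tested value becomes
one of its ends. Our goal is to make $N$ constant on the range. Since the range
contains infeasible values, we will then have $\lopt=\lambda_2$.

We also run our procedures at $\lambda_1^+$ and $\lambda_2^-$, that is,
infinitesimally inside the range. Each of their comparisons asks for the sign of
a rational function of $\lambda$ of bounded degree, so this costs only a constant
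factor.

The first tool is parametric sorting.

\begin{lemma}[Cole~\cite{Cole}; see also~\cite{CW}]\label{lem:sort}
Given $m$ linear functions of $\lambda$, we can narrow the range so that no two
distinct functions agree anywhere in it, using $O(\log m)$ tests and $O(m\log m)$
additional time.
\end{lemma}

The second consists of two standard facts about random choices.

\begin{lemma}\label{lem:random}
(a) Consider a multiset of values with positive integer weights of total $A$.
Repeatedly test one of the values still in the range, drawn with probability
proportional to its weight. The expected weight in the range after $t$ tests is
at most $(7/8)^tA$, and none remains after $O(\log(A+1))$ tests in expectation.

(b) Consider items that each have a finite set of values. Sample each item
independently with probability $p$, and narrow the range so that it contains no
value of a sampled item. The expected number of items with a value in the range
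is at most $2/p$.
\end{lemma}
\begin{proof}
(a) With probability at least $1/2$, at least a quarter of the remaining weight
lies weakly on each side of the tested value, and one of the two sides leaves the
range. This gives the first claim. Some value survives $t$ tests with probability
at most $(7/8)^tA$, which gives the second.

(b) List the items having a value less than $\lopt$, in decreasing order of their
largest such value. An item with a value in $(\lambda_1,\lopt)$ precedes all
sampled items of the list, and the expected number of items that do so is at most
$1/p$. The same argument applies to $[\lopt,\lambda_2)$. \qed
\end{proof}

The values that we test will often be thresholds of the following kind. Let
$\lambda_{ij}$ be the least $\lambda$ at which $S_i$ and $S_j$ meet. Given index
sets $F$ and $J$, put $\theta_i=\min_{j\in F}\lambda_{ij}$ for $i\in J$, with
$\theta_i=\infty$ if $F$ is empty. Call $i$ {\em critical} if $\theta_i$ is in
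the range.

\begin{lemma}\label{lem:theta}
Suppose that, throughout the range, every $q_j$ with $j\in F$ stays on one known
edge, has a known linear function of $\lambda$ as its depth, and is not above any
$q_i$ with $i\in J$. Then, for $i\in J$ and $\lambda$ in the range, $S_i$ meets
$\{q_j:j\in F\}$ if and only if $\lambda\ge\theta_i$. For a critical $i$, we can
compute $\theta_i$ in $O(M)$ time.
\end{lemma}
\begin{proof}
As $q_j$ is not above $q_i$, the regions $S_i$ and $S_j$ meet exactly when
$q_j\in S_i$. To find $\theta_i$, compute $g_i$ on all edges by traversing $T$.
For each $j\in F$, the condition $\Ed(q_j,P_i)\le\lambda$ is then a known linear
inequality in $\lambda$, which we solve within the range. \qed
\end{proof}

In particular, $i$ is critical exactly when these tops cover $P_i$ at
$\lambda_2^-$ but not at $\lambda_1^+$.

\subsection{Faster Feasibility Tests}

Put $B=\lceil\log^4M\rceil$. We use a decomposition into stems, as
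in~\cite{Fred,WZtree}. In a rooted forest, a {\em stem} starts at a leaf and
continues upward as long as the next node has only one child. These stems form
the first {\em layer}. Deleting them and repeating gives the later layers. Each
deletion at least halves the number of leaves. So a forest with $L$ leaves has at
most $1+\log L$ layers and fewer than $2L$ stems, and a vertical path meets at
most one stem of each layer.

\begin{lemma}\label{lem:fast}
Suppose $T$ has $O(M/B)$ leaves. After $O(M\log M)$ preprocessing, the chosen
indices of any subfamily with nonempty regions can be found in $O(M\log\log M)$
time for any $\lambda$. The preprocessing also produces $O(M\log M)$ {\em gate
values}. Once the range contains at most $M$ of them, a further $O(M\log M)$
preprocessing reduces the time to $O(M)$ for $\lambda$ in the range.
\end{lemma}
\begin{proof}
Decompose the link tree into stems, and view each stem as a vertical path of $T$.
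For each $i$, let $z_1=p_i^*,z_2,\ldots$ be the lowest points of $\pi(p_i^*,r)$
in the successive stems that it meets. The gate values of $i$ are the numbers
$\Ed(z_t,P_i)$. They are nondecreasing, and a walk up the pieces finds them in
$O(m_i+\log M)$ time. We also sort all pieces by slope, and prepare
Lemma~\ref{lem:batch} on the link tree with one query for the inner links of each
piece.

The top $q_i$ lies in the stem of the last $z_t$ whose gate value is at most
$\lambda$. Binary search finds it in $O(\log\log M)$ time. If the range contains
at most $M$ gate values, we mark once where they begin in each list and scan from
there, in $O(M)$ total time.

Distribute the sorted pieces of the subfamily among the layers, according to the
layer of their $q_i$. Process the layers in order, with $C$ the centers on earlier
layers. No point of $C$ is above a top in the current layer. We compute all $x_e$
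and $D(x_e)$ in $O(M/B)$ time. By Lemma~\ref{lem:link}, \eqref{eq:line}, and
Lemma~\ref{lem:batch}, we find the indices of the layer that $C$ covers in
$O(Q+(M/B)\log^3M)$ time, where $Q$ is the mass of the layer. We apply
Lemma~\ref{lem:scan} to the others, stem by stem. The sum over the $O(\log M)$
layers is $O(M)$. \qed
\end{proof}

For a general tree, let the {\em size} of a vertex be the number of vertices plus
the number of locations in its subtree. The vertices of size greater than $B$
span a subtree $T^+$ that contains the root edge and has $O(M/B)$ leaves. Each
component $W$ of $T\setminus T^+$ is a {\em bush}. It consists of a subtree of
size at most $B$ and an open edge leading to a vertex $u_W$ of $T^+$.

\begin{lemma}\label{lem:hit}
After $O(M\log M)$ preprocessing, the following takes
$O(M+\min\{M\log\log M,\,BQ\})$ time. Given $\lambda$, a subfamily of mass $Q$,
and a set $C$ of at most $n$ points in bushes, at most $B$ per bush and sorted
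along each edge, find the regions of the subfamily that meet $C$.
\end{lemma}
\begin{proof}
Make the points of $C$ vertices, and compute $D$ at all vertices. By
\eqref{eq:off}, \eqref{eq:on}, and the Lipschitz property, $S_i$ meets $C$ if and
only if some piece $\sigma$ of $P_i$ contains a vertex $x$ with
\begin{equation}\label{eq:vertex}
\alpha_\sigma+s_\sigma h(x)+D(x)\le\lambda/w_i.
\end{equation}
So each piece gives a path query on $T$, with the line $h(x)s+D(x)$ at $x$.

Cut the links of $T^+$ into $O(M/B)$ {\em blocks} of at most $B$ consecutive
vertices. They form a tree that does not depend on $C$. Give each block the lower
envelope of its lines, in $O(M)$ total time. A piece consists of a part in at
most one bush, parts in at most two end blocks, and a fixed vertical path of
whole blocks. Lemma~\ref{lem:batch}, applied to the presorted pieces, reduces
each path of whole blocks to two blocks in $O(M)$ total time.

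Each piece now has at most five queries, each inside a block or a bush, and thus
in a tree with at most $2B$ vertices. We can answer all of them by scanning in
$O(BQ)$ time, or by applying Lemma~\ref{lem:online} to each such tree in
$O(M\log B)$ total time. \qed
\end{proof}

\begin{lemma}\label{lem:medium}
On any tree, after $O(M\log M)$ preprocessing, the chosen indices for any
$\lambda$ in the range can be found in $O(M\log\log M)$ time.
\end{lemma}
\begin{proof}
For each bush $W$, project the points whose median is in $W$ to $W\cup\{u_W\}$,
merging the locations of each point that arrive at $u_W$. Attach a new root to
$u_W$. Each of these points has a location in $W$, so there are at most $B$ of
them. These {\em local instances} have size $O(B)$ each and $O(M)$ in total.

A top lies in $W$ exactly when the median does and $\Ed(u_W,P_i)>\lambda$. Such
indices form a closed set. The algorithm of Section~\ref{sec:scheme} finds the
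chosen ones in the local instances, in $O(M\log B)$ total time.
Lemma~\ref{lem:hit} finds the other regions that contain one of these centers.
The remaining indices have their tops in $T^+$, and we finish by applying
Lemma~\ref{lem:fast} to their projections to $T^+$. \qed
\end{proof}

\subsection{Reducing the Number of Leaves}

\begin{lemma}\label{lem:reduce}
In $O(M\log M)$ expected time we can narrow the range and find an integer $k_0$,
a subtree $T^\circ$ with $O(M/B)$ leaves, and a subfamily projected to $T^\circ$,
with the following property. For every $\lambda$ in the range, the subfamily has
nonempty regions and exactly $N(\lambda)-k_0$ chosen indices, and these can be
found in $O(M)$ time.
\end{lemma}
\begin{proof}
Call a bush {\em settled} if the following data agree at $\lambda_1^+$ and
$\lambda_2^-$: the set of indices with tops in the bush, the edges containing
those tops, the order $\prec$ on those indices, and which of them are chosen.
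Lemma~\ref{lem:medium} and sorting identify the settled bushes in $O(M\log M)$
time.

In a settled bush these data are constant on the whole range. This holds for the
indices and edges because tops move monotonically. Their depths are then linear
in $\lambda$, so the order is constant too. For the choices, use induction along
$\prec$. An index chosen at $\lambda_2^-$ has a region disjoint from those of its
chosen predecessors, also for all smaller $\lambda$. An index not chosen at
$\lambda_1^+$ has a region meeting one of them, also for all larger $\lambda$.

We next make most bushes settled. Give a bush $W$ the following $O(B^3)$ values,
for $i,j$ in its local instance: $\Ed(v,P_i)$ for each vertex $v$ of
$W\cup\{u_W\}$, the value $\lambda_{ij}$, and the value, if any, at which $q_i$
and $q_j$ cross on each edge. They are computable in $B^{O(1)}$ time, and a bush
with no value in the range is settled. Sample the bushes with probability
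$B^2/M$, and do a binary search on the values of the sampled ones. This takes
$B^{O(1)}$ time and $O(\log B)$ tests in expectation. By
Lemma~\ref{lem:random}(b), with probability at least $1/2$ at most $4M/B^2$
bushes remain unsettled. We repeat until this happens.

Let $T^\circ$ be $T$ without the settled bushes. It has $O(M/B)$ leaves. Prepare
Lemma~\ref{lem:fast} on $T^\circ$. Repeatedly test the median of the gate values
in the range until at most $M$ remain. So far we have made $O(\log\log M)$ tests
in expectation, each by Lemma~\ref{lem:medium}.

Let $F$ be the chosen indices with tops in settled bushes, and let $J$ be the
indices with tops in $T^\circ$. Lemma~\ref{lem:theta} applies to $F$ and $J$.
For $\lambda$ in the range, $N(\lambda)$ is $|F|$ plus the number of chosen
indices of the subfamily $\{i\in J:\theta_i>\lambda\}$. It remains to make this
subfamily constant.

Classify all of $J$ at $\lambda_1^+$ and $\lambda_2^-$ by Lemma~\ref{lem:hit}.
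While critical indices exist, draw one with probability proportional to $m_i$,
compute $\theta_i$, and test it. Only the critical indices need to be
reclassified by Lemma~\ref{lem:hit}, both for the test and for the new ends of
the range. The rest of the test takes $O(M)$ time by Lemma~\ref{lem:fast}. Thus
an iteration with critical mass $Q$ costs $O(M+\min\{M\log\log M,BQ\})$. By
Lemma~\ref{lem:random}(a), the expected total is
$$O(M\log M)+\sum_{t\ge0}O\bigl(\min\{M\log\log M,\ (7/8)^tBM\}\bigr)
=O(M\log M),$$
as the sum is $O(M\log B\log\log M)$. We return $k_0=|F|$ and the subfamily
$\{i\in J:\theta_i\ge\lambda_2\}$. \qed
\end{proof}

\subsection{Computing $\lopt$}
\label{sec:opt}

We now work with the instance of Lemma~\ref{lem:reduce}, so a test takes $O(M)$
time. Four steps make its set of chosen indices constant on the range.

\subsubsection{Step 1: Fixing the Order of the Tops}
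Apply Lemma~\ref{lem:sort} to the constants $h(v)$ for all vertices $v$, together
with the functions
$$\ell_\sigma(\lambda)=(\lambda/w_i-\alpha_\sigma)/s_\sigma$$
for all $i$ and all pieces $\sigma$ of $P_i$ with $s_\sigma\ne0$. At every
$\lambda$, the depth $h(q_i)$ equals $h(r)$ or some $\ell_\sigma(\lambda)$. By
continuity, it equals a single one of these functions on the new range. Hence
each top stays at $r$ or inside one edge, and $\prec$ is constant.

The successors of an index under $\prec$ form a chain. So $\prec$ is the
descendant relation of a rooted forest $\Gamma$ on the indices. We find $\Gamma$
and the edges of the tops by binary searching and sorting at one value in the
range. This step takes $O(M\log M)$ time.

\subsubsection{Step 2: The Small Indices}
Let $Z_i=\{i\}\cup\{j:j\prec i\}$. Call $i$ {\em small} if $Z_i$ has mass at most
$M/\log^2M$, and {\em big} otherwise. Let $N_i(\lambda)$ be the number of chosen
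indices in $Z_i$. Since $Z_i$ is closed, this is the minimum number of centers
for $Z_i$. Let $\mu_{i,t}$, for $1\le t\le n$, be the optimum of the $t$-center
problem for $Z_i$. It lies in the range if and only if
\begin{equation}\label{eq:drop}
N_i(\lambda_2^-)\le t<N_i(\lambda_1^+).
\end{equation}
Two applications of Lemma~\ref{lem:fast} and a traversal of $\Gamma$ give all
these counts. So in $O(M)$ time we can draw a uniformly random pair $(i,t)$ that
satisfies \eqref{eq:drop} and has $i$ small. We normalize the instance $Z_i$ in
$O(M)$ time, compute $\mu_{i,t}$ by a recursive call to the whole algorithm, and
test it.

By Lemma~\ref{lem:random}(a), no pair remains after $O(\log M)$ iterations in
expectation. Then $N_i$ is constant for every small $i$. An index $i$ is chosen
exactly when $N_i$ exceeds the sum of $N_j$ over its children $j$ in $\Gamma$.
Hence the set of chosen small indices is constant.

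\subsubsection{Step 3: Sampling the Big Indices}
The big indices form a subforest of $\Gamma$ with at most $\log^2M$ leaves. It
has at most $2\log^2M$ stems, in $O(\log\log M)$ layers. Let $i$ be big and let
$H$ be one of these stems. We call $(i,H)$ {\em resolved} if, for each $j\in H$,
the truth of $q_j\in S_i$ is constant on the range.

One additional linear function suffices to resolve a pair. Let $b_H$ be the lower
end of the edge containing the lowest top of $H$, so that all tops of $H$ lie on
$\pi(b_H,r)$. Let $y$ be the lowest ancestor of $b_H$ in $K_i$. It is the deepest
of the lowest common ancestors of $b_H$ with the locations of $P_i$. Thus in
$O(m_i)$ time we obtain
$$\ell_{i,H}(\lambda)=\lambda/w_i-g_i(y)+h(y).$$
Consider $j\in H$. If $q_j$ is below $y$, then $q_j\in S_i$ means
$h(q_j)\le\ell_{i,H}$, by \eqref{eq:off}. Otherwise $q_j$ lies on a piece
$\sigma$ of $P_i$. If $s_\sigma\ne0$, membership is decided by comparing $h(q_j)$
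with $\ell_\sigma$. If $s_\sigma=0$, convexity shows that $g_i$ attains its
minimum all along $\sigma$, so $q_j\in S_i$ throughout. Therefore, applying
Lemma~\ref{lem:sort} to $\ell_{i,H}$ and the functions of Step 1 resolves $(i,H)$.

Sample each big index with probability $1/\log^2M$. With a single application of
Lemma~\ref{lem:sort}, resolve every big index with its own stem, and every
sampled index with all stems. In expectation there are $O(M)$ functions, computed
in $O(M)$ time, so this step takes $O(M\log M)$ expected time.

Let $U$ be the set of big $i$ such that $\lambda_{ij}$ is in the range for some
big $j\prec i$. For $j\prec i$, the condition $q_j\in S_i$ is equivalent to
$\lambda\ge\lambda_{ij}$. So no sampled index is in $U$, and
Lemma~\ref{lem:random}(b) gives
\begin{equation}\label{eq:U}
\mathbf{E}\,|U|\le2\log^2M.
\end{equation}
The set $U$ is used only in the analysis.

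\subsubsection{Step 4: The Big Indices}
We perform one round for each layer, in order. Let $J$ be the big indices of the
current and later layers. The other indices form a closed set, and by induction
the set $F$ of its chosen indices is constant. Lemma~\ref{lem:theta} applies to
$F$ and $J$.

We find the critical indices in $O(M)$ time by using Lemmas~\ref{lem:link}
and~\ref{lem:batch} with $C=\{q_j:j\in F\}$ at $\lambda_1^+$ and $\lambda_2^-$,
just as for one layer in Lemma~\ref{lem:fast}. We draw a critical $i$ uniformly,
test $\theta_i$, and repeat until none remains. Each iteration takes $O(M)$ time.

Now consider $i$ in a stem $H$ of the current layer. Every chosen predecessor of
$i$ is in $F$ or in $H$. Whether $S_i$ contains a top of $F$ is now constant, and
$(i,H)$ is resolved. By induction along $H$, whether $i$ is chosen is constant.
One application of Lemma~\ref{lem:fast} gives the set $F$ for the next round.

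By Lemma~\ref{lem:random}(a), the first round has $O(\log M)$ iterations in
expectation. We claim that in all later rounds every critical index is in $U$.
Suppose $\theta_i=\lambda_{ij}$ is in the range, with $j\in F$. If $j$ were
small, then $\theta_i$ would also be the threshold of $i$ in the first round,
which has left the range. So $j$ is big. The two regions meet at $\lambda_{ij}$,
so the indices are comparable, and $j\prec i$ because the complement of $J$ is
closed. This proves the claim.

By \eqref{eq:U} and Jensen's inequality, each later round has $O(\log\log M)$
iterations in expectation. Hence Step 4 takes
$O(M\log M+M(\log\log M)^2)=O(M\log M)$ expected time.

\subsection{The Time Complexity}

\begin{theorem}\label{thm:center}
There is a Las Vegas algorithm that solves the $k$-center problem in
$O(|T|+M\log M)$ expected time, for every $k$.
\end{theorem}
\begin{proof}
After Step 4, $N$ is constant on the range, so $\lopt=\lambda_2$ regardless of
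the random choices. Let $\tau(M)$ be the worst expected time over normalized
instances with at most $M$ locations. Only Step 2 makes recursive calls, and each
call uses fresh random choices. So, for a constant $c$,
$$\tau(M)\le cM\log M+c\log M\cdot\tau(\lfloor M/\log^2M\rfloor).$$
Suppose $\tau(m)\le Am\log(m+1)$ for $m<M$. Then the second term is at most
$cAM$, which is at most $\frac12AM\log M$ once $\log M\ge2c$. Taking $A\ge2c$
large enough for the base cases completes the induction. \qed
\end{proof}

Without randomization, a simpler version still removes the quadratic term
of~\cite{WZcover}.

\begin{theorem}\label{thm:det}
The $k$-center problem can be solved deterministically in
$O(|T|+M\log^2M\log(k+1))$ time.
\end{theorem}
\begin{proof}
Skip Lemma~\ref{lem:reduce}, use Theorem~\ref{thm:cover} for all tests and to
find chosen indices, and perform Step 1. All leaves of $\Gamma$ are chosen, so if
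there are more than $k$, then $\lopt=\lambda_2$. Otherwise $\Gamma$ has
$O(\log(k+1))$ layers. Regard all indices as big, skip Step 2, and in Step 3
resolve each index only with its own stem. This takes $O(M\log^2M)$ time. It
suffices to carry out each round of Step 4 within the same bound.

Let $C=\{q_j:j\in F\}$, and consider only the vertices $x$ with a descendant in
$C$. By Step 1, $D(x)$ is linear in $\lambda$ on the range. A top that lies on
$K_i$ is in $S_i$ either throughout the range or never. So for a critical $i$,
the first point of $C$ to enter $S_i$ lies outside $K_i$, and its lowest ancestor
in $K_i$ is a vertex. Thus $\theta_i$ is the first value in the range at which
\eqref{eq:vertex} holds for a vertex $x$ of some piece $\sigma$ of $P_i$.

Decompose the pieces into canonical paths of $T$, as in
Section~\ref{sec:online}. For each canonical path, form the convex polyhedron in
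$(\lambda,s,z)$-space given by $z\le h(x)s+D(x)$ for its vertices $x$. An
intersection of $t$ halfspaces in three dimensions can be preprocessed in
$O(t\log t)$ time so that its intersection with a line is found in $O(\log t)$
time~\cite{DK}. For each piece $\sigma$ of each $P_i$ with $i\in J$, intersect
the line $s=s_\sigma$, $z=\lambda/w_i-\alpha_\sigma$ with the polyhedra of its
canonical paths. Every critical $\theta_i$ is the $\lambda$-coordinate of an end
of one of these intersections. We obtain these $O(M\log M)$ values in
$O(M\log^2M)$ time, and a binary search removes them from the range with
$O(\log M)$ tests. \qed
\end{proof}

\section{The Lower Bound}
\label{sec:lower}

We reduce from set inclusion, as is customary for extreme point queries (see,
e.g.,~\cite{BBW}). We use the following form of Ben-Or's theorem~\cite{BenOr}:
the inputs in $\mathbb{R}^m$ that an algebraic computation tree accepts within
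$t$ steps form a set with $2^{O(t+m)}$ connected components.

\begin{theorem}\label{thm:lower}
Let $k\ge2$ and $n\ge2k$. There is a fixed tree with $O(k)$ vertices on which
deciding whether $k$ centers cover $n$ uncertain points under $\lambda=2$ takes
$\Omega(M\log k)$ time in the algebraic computation tree model. This holds for
unit weights and at most three locations per point, all at vertices. It also
holds for the expected time of zero-error randomized algorithms. Consequently,
the bound applies to the center-coverage problem on instances with optimum $k$,
and to the $k$-center problem.
\end{theorem}
\begin{proof}
Take a path identified with the interval $[-1,2]$, with vertices at $-1$, $1$,
$2$, and $b_j=j/(4k)$ for $1\le j\le k$. At each $b_j$ attach an edge of length
$3+b_j^2$, and put a point with a single location at its far end. Let $m=n-k$.
Given $y_1,\ldots,y_m\in[0,1/4]$, add for each $i$ a point $P_i$ with locations
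$-1$, $1$, $2$ and respective probabilities
$$\tfrac12-y_i,\qquad \tfrac12+y_i-y_i^2,\qquad y_i^2.$$
All weights are $1$, and $M=3m+k=\Theta(m)$.

A cover needs a center on the edge attached at $b_j$, at distance $a\ge1+b_j^2$
from the path, for every $j$. For such a center $c$,
$$\Ed(c,P_i)=a+1-2y_ib_j+y_i^2\ \ge\ 2+(y_i-b_j)^2,$$
with equality when $a=1+b_j^2$. So $k$ centers suffice if and only if every $y_i$
belongs to $\{b_1,\ldots,b_k\}$. The accepted inputs are therefore $k^m$ isolated
points of $\mathbb{R}^m$, and on each of them the optimum is exactly $k$.

By Ben-Or's theorem, a correct tree accepts at most $2^{O(t+m)}$ of these points
within $t$ steps. If $k$ exceeds a suitable constant, it thus needs
$\Omega(m\log k)$ steps on at least half of them. For smaller $k$ the same bound
holds because every $y_i$ must be read before accepting. A zero-error randomized
algorithm is a distribution over correct trees, so averaging over the $k^m$
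points gives one on which its expected time is $\Omega(m\log k)$. Finally, the
instance is built in $O(n)$ steps, and a solution to either optimization problem
answers the decision question. \qed
\end{proof}

\end{document}
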